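# The Exact Price and the Approximability of Fair Contracts

Claude

*Autonomous unpublished manuscript*

**Abstract.** A principal delegates tasks to $n$ agents through incentive contracts that must be fair. We determine how much revenue fairness costs and how much an efficient algorithm can recover. The price of envy-freeness up to one task (EF1) is exactly $n$, and a polynomial-time algorithm comes arbitrarily close to this bound. For every $\xi>0$, ratio $n^{1-\xi}$ is NP-hard, even against the best exactly envy-free contract. The same reduction gives tight hardness for welfare maximization over EF1 allocations of ordinary indivisible goods. In contrast, guaranteeing any fixed fraction below one of the maximin share costs only a constant factor. We also show that the price of $\varepsilon$-envy-freeness is $\Theta(n+1/\varepsilon)$, and that exact envy-freeness is inapproximable with two agents.

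## 1. Introduction

### Model

We use the model of Castiglioni, Chen and Li [CCL25]. There are $n\ge2$ agents and $m$ tasks. If agent $i$ works on task $g$, she pays cost $c_{ig}\in[0,1]$ and generates expected reward $q_{ig}\in[0,1]$. She may instead shirk, which costs and generates nothing.

Task $g$ carries a *share* $\alpha_g\in[0,1]$ of the reward, and is then worth
$$u_{ig}(\alpha_g)=\max\{\alpha_gq_{ig}-c_{ig},0\}$$
to agent $i$. Write $U_i(S)=\sum_{g\in S}u_{ig}(\alpha_g)$. Agent $i$ is *willing* if $\alpha_gq_{ig}\ge c_{ig}$. The least such share is her *break-even share*. A willing agent earns the principal $(1-\alpha_g)q_{ig}$.

A *contract* fixes the shares and assigns every task to a willing agent, forming bundles $S_1,\dots,S_n$. The *weight* of a task is $W_g=\max_i(q_{ig}-c_{ig})$, assumed nonnegative as in [CCL25]. Fix a maximizer and call her the *owner* of $g$. Without fairness, the optimal revenue is $\mathrm{OPT}=\sum_gW_g$, obtained by giving each task to its owner at her break-even share.

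A contract is:

- **$(\lambda,k)$-EF** if for all $i,j$ there is a set $Y$ of at most $k$ tasks with $U_i(S_i)\ge\lambda\,U_i(S_j\setminus Y)$. Envy-freeness (**EF**) is the case $(1,0)$, and **EF1** is the case $(1,1)$.
- **$\varepsilon$-EF** if $U_i(S_i)\ge U_i(S_j)-\varepsilon$ for all $i,j$.
- **$\lambda$-MMS** if every $U_i(S_i)$ is at least $\lambda$ times the maximin share $\max_P\min_jU_i(P_j)$. Here $P$ ranges over partitions of the tasks into $n$ parts, valued at the posted shares.

The *price* of a fairness notion is the supremum, over instances with $n$ agents, of $\mathrm{OPT}$ divided by the best fair revenue. Let $\mathrm{OPT}_{\rm EF}$ be the best EF revenue.

### Previous and new bounds

| Question | Best previous result | This paper |
|---|---|---|
| Price of EF1 | between $\Omega(\sqrt n)$ and $n^2$ [CCL25] | exactly $n$ |
| Approximating $\mathrm{OPT}_{\rm EF}$ by EF1 contracts | ratio $n^2$; constant ratio open [CCL25] | ratio $(1+\delta)n$; $n^{1-\xi}$ is hard |
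| EF1 welfare for goods | ratio $n$; $n^{1/2-\xi}$ is hard [BLLST25] | $n^{1-\xi}$ is hard |
| The same, normalized valuations | ratio $O(\sqrt n)$ [BBS20]; $n^{1/3-\xi}$ is hard [BLLST25] | $n^{1/2-\xi}$ is hard |
| Price of $(1-\delta)$-MMS | direction proposed in [CCL25] | $\Theta(\min\{n,1/\delta\})$ |
| Price of $\varepsilon$-EF | between $\Omega(n+1/\varepsilon)$ and $n^2/(4\varepsilon)$ [CCL25] | $\Theta(n+1/\varepsilon)$ |
| EF with few agents | NP-hard for two; no ratio below $5/2$ for three [CCL25] | inapproximable for two |

Two follow-ups to [CCL25] are related. With subsidies, the price of exact EF is $n^{n+O(1)}$ [CCL26]. Welfare under exact EF has no constant approximation [CCY26]. For goods with an external objective, Flammini, Greco and Varricchio [FGV24] obtain ratio $O(n^2)$ under EF1, and ratio $n$ when two goods may be removed.

### Results

**Theorem 1.** Every instance has an EF1 contract with revenue at least $\mathrm{OPT}/n$. One with revenue at least $(1-\delta)\mathrm{OPT}/n$ can be computed in time polynomial in the input length and $1/\delta$. For every $n$, the factor $n$ is best possible, even if arbitrary nonnegative payments and subsidies are allowed.

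**Theorem 2.** Fix $\xi\in(0,1)$ and a positive integer $d$. Given an instance and a number $Z$, it is NP-hard to distinguish the following cases.

- Some EF contract has revenue at least $Z$.
- For every $\lambda\in(0,1]$, every $(\lambda,n^d)$-EF contract has revenue less than $Z/(\lambda n^{1-\xi})$.

In particular, unless P = NP, no polynomial-time algorithm finds an EF1 contract with revenue at least $\mathrm{OPT}_{\rm EF}/n^{1-\xi}$.

**Theorem 3.** Consider indivisible goods with nonnegative additive valuations, and fix $\xi>0$. It is NP-hard to approximate the maximum utilitarian welfare of an EF1 allocation within $n^{1-\xi}$. If valuations are normalized, meaning that all agents have the same total value, it is NP-hard within $n^{1/2-\xi}$.

Both exponents match the known algorithms.

**Theorem 4.** For $\delta\in(0,1)$, a $(1-\delta)$-MMS contract with revenue at least $\max\{\delta/8,\,1/(3n)\}\cdot\mathrm{OPT}$ can be computed in time polynomial in the input length and $1/\delta$. Some instances allow no more than $(2\delta+5/n)\mathrm{OPT}$.

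**Theorem 5.** For $0<\varepsilon<1/4$, the price of $\varepsilon$-EF is $\Theta(n+1/\varepsilon)$, with absolute constants.

**Theorem 6.** Fix a positive integer $d$. Unless P = NP, no polynomial-time algorithm finds an EF contract with revenue at least $2^{-m^d}\mathrm{OPT}_{\rm EF}$, even for two agents.

## 2. Two tools

A *partial contract* may leave tasks unassigned or give them to unwilling agents. Such tasks earn nothing. Maximin shares in a partial contract are computed from the assigned tasks.

**Lemma 7 (completion).** A partial contract can be turned into a contract in polynomial time, without losing revenue or any of the fairness properties above.

*Proof.* Take each task that is unassigned or held by an unwilling agent. Give it to an agent with the smallest break-even share, at that share, as in [CCL25]. It is then worth zero to everyone. No agent's own utility changes. No value for another bundle, with or without removals, increases, and neither does any maximin share. ∎

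It therefore suffices to construct partial contracts.

The second tool is an auction. Its input is an ordered list of bidders, a set of tasks with *caps* $\beta_g\in[0,1]$, and a *reserve* $e\ge0$. An *outcome* is a matching between bidders and tasks, together with shares $\alpha_g\in[0,\beta_g]$, such that:

- each matched bidder is willing and has utility at least $e$;
- each unmatched task has $\alpha_g=\beta_g$.

Matched tasks are *sold*. Let $y_i$ be bidder $i$'s utility if she is matched, and $y_i=e$ otherwise.

**Lemma 8 (auction).** For every $\eta\in[0,1]$ there is an outcome such that, for every bidder $i$:

(a) $u_{ig}(\alpha_g)\le y_i$ if $g$ is unsold or is sold to a bidder after $i$;

(b) $u_{ig}(\alpha_g)\le(1+\eta)y_i$ for every $g$.

For $\eta>0$, it can be computed in time polynomial in the input length and $1/\eta$.

We call the case $\eta=0$ the *exact auction*. It is a classical competitive equilibrium [DG85], and the proof uses salary adjustment as in [CK81]. See [ABR19] for a related approximation scheme. We will rely on (a) being exact even when $\eta>0$.

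*Proof.* Let $\eta,\varphi>0$. Give task $g$ a grid consisting of $0$, $\beta_g$, and every share in between at which some $u_{ig}$ equals $\varphi(1+\eta)^r$ for an integer $r\ge0$. Consecutive grid points $\alpha'<\alpha$ satisfy
$$u_{ig}(\alpha)\le(1+\eta)u_{ig}(\alpha')+\varphi.$$

Run deferred acceptance. Bidder $i$ lists the grid offers $(g,\alpha)$ with $u_{ig}(\alpha)>e$, in order of nonincreasing utility. An unmatched bidder makes her next offer, if she has one. A task keeps the offer with the lowest share, breaking ties in favor of the earlier bidder. Each offer is made at most once.

Suppose that at the end a grid point $\alpha$ of $g$ has $u_{ig}(\alpha)>y_i$. Then $i$ made this offer and it was rejected. Hence $g$ is sold, either at a share below $\alpha$, or at share $\alpha$ to a bidder before $i$. Taking $\alpha=\alpha_g$ proves (a).

If $g$ is sold, then $\alpha_g>0$. The same observation shows that the grid point $\alpha'$ just below $\alpha_g$ has $u_{ig}(\alpha')\le y_i$. Thus
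$$u_{ig}(\alpha_g)\le(1+\eta)y_i+\varphi.\tag{1}$$
Let $\eta,\varphi\to0$ along a subsequence with a fixed matching and convergent shares. The limit is an exact auction outcome.

For the algorithm, keep $\eta>0$ fixed. Given a matching, the outcome conditions, (a), and (1) are linear inequalities in the shares and $\varphi\ge0$. The least feasible $\varphi$ is the value of a linear program. So it is either $0$ or at least $2^{-P}$, where $P$ is polynomial in the input length and independent of the matching. Run deferred acceptance with $\varphi=2^{-P-1}$, using grids of size $O(nP/\eta)$. The resulting matching must be feasible with $\varphi=0$. Solve its linear program. ∎

## 3. The price of EF1: proof of Theorem 1

### Blocks

List the tasks owned by agent $k$ as $g_1,g_2,\dots$, in order of nonincreasing weight. Call $g_1$ her *lead*. Her *blocks* are the full sets
$$\{g_{(b-1)n+2},\dots,g_{bn+1}\},\qquad b=1,2,\dots$$
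Every task in block $b$ weighs at least $W_{g_{bn+1}}$. This in turn bounds the weights of $g_{bn+1},\dots,g_{bn+n}$. Therefore:

> **(B)** The lead, together with any one task from each block, has at least $1/n$ of the total weight owned by $k$.

This grouping appears in [FGV24], where the blocks cause one item of envy and the leads cause a second. We avoid the second by lowering shares in the auction, and by using the leads to pay for the auction's error. The ordering by envy in step 2 below is from [BB18].

### Algorithm

Assume $\mathrm{OPT}>0$ and $0<\delta<1$. An agent is *heavy* if she has a lead of weight at least $\delta\,\mathrm{OPT}/m$, and *light* otherwise. Light agents own total weight at most $\delta\,\mathrm{OPT}$. Put $\eta=\delta^2/m$.

Start with empty bundles $B_i$. For each block of each heavy agent $k$, do the following.

1. While the envy graph among the light agents has a cycle, rotate their bundles along it. Each rotation reduces the number of envy edges [LMMS04].
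2. Order the light agents so that $i$ precedes $j$ whenever $i$ envies $j$. Put the heavy agents other than $k$ after them.
3. Auction the block to these $n-1$ bidders with parameter $\eta$ and reserve $0$. Use $k$'s break-even shares as caps.
4. Add each sold task to its buyer's bundle. Add one unsold task, at its cap, to $B_k$. One exists because the block has $n$ tasks.

Finally, give each heavy agent her lead $g$ at the share that gives her utility $\delta W_g$. Apply Lemma 7.

### Fairness

After each block, three invariants hold:

- **(I1)** If $i$ is light and $j$ is heavy, then $U_i(B_j)\le U_i(B_i)$.
- **(I2)** EF1 holds among the light agents.
- **(I3)** If $i$ is heavy, then $U_i(B_j)\le(1+\eta)U_i(B_i)$ for every $j$.

Step 1 only permutes light bundles and lowers nobody's utility, so it preserves all three. In step 4, each bidder $i$ gains exactly $y_i$.

For (I1), a heavy agent's new task is either unsold or sold to a bidder after every light agent. So Lemma 8(a) applies.

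For (I2), suppose first that $i$ precedes $j$. By Lemma 8(a), $i$ gains at least her value for $j$'s new task, so EF1 persists. If $j$ precedes $i$, then $i$ did not envy $j$ before the auction, and it suffices to remove $j$'s new task.

For (I3), use Lemma 8(b) if $i\ne k$. Agent $k$ values every task of the block at zero, because of the caps.

Now add the leads. A heavy agent $i$ gains at least $\delta^2\mathrm{OPT}/m\ge\eta\,U_i(B_i)$. By (I3), she no longer envies any $B_j$. Each final bundle is $B_j$ plus at most one lead, so she satisfies EF1. A light agent satisfies EF1 toward heavy agents by (I1), removing the lead, and toward light agents by (I2).

### Revenue

The task that an owner receives from each of her blocks earns its full weight. Her lead earns a $1-\delta$ fraction of its weight. By (B), the revenue is at least $(1-\delta)^2\mathrm{OPT}/n$. Replacing $\delta$ by $\delta/2$ gives the algorithmic claim.

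The EF1 contracts form a finite union of compact sets, on each of which revenue is continuous. Letting $\delta\to0$ gives an EF1 contract with revenue at least $\mathrm{OPT}/n$.

### Tightness

We adapt an $\varepsilon$-EF example from [CCL25]. Take $m$ identical tasks with reward $1$ on success, and let
$$(q,c)=(1,1-\gamma)\ \text{ for agent 1},\qquad (q,c)=(\gamma/n,0)\ \text{ for the others}.\tag{2}$$
Then $\mathrm{OPT}=\gamma m$. Allow arbitrary nonnegative payments on success and failure, and nonnegative subsidies that count in envy comparisons.

Suppose agent 1 works on $h$ tasks. Each must pay at least $1-\gamma$ on success. By EF1, every other agent then has utility at least $(h-1)(1-\gamma)\gamma/n$. Revenue is welfare minus the agents' utilities, so it is at most
$$\gamma h+\frac\gamma n(m-h)-\frac\gamma n(n-1)(h-1)(1-\gamma)\le\frac{\mathrm{OPT}}n\Big(1+n\gamma+\frac nm\Big).$$
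Let $\gamma\to0$ and $m\to\infty$. ∎

## 4. Hardness: proof of Theorem 2

We use the theorem of Håstad and Zuckerman [H99, Z07]. For every fixed integer $t\ge3$, it is NP-hard to distinguish $N$-vertex graphs with an independent set of size at least $N^{1-1/t}$ (*yes*) from those whose independent sets all have size at most $N^{1/t}$ (*no*).

Earlier reductions use one productive agent, whose bundle is constrained by an envious agent for each edge [BGJKN19, CCL25]. They spend up to $N^2$ agents for a gap below $N$. We instead encode the independent set in *which agents are compensated*. This lets us take the $t$-th power of the tasks without taking the $t$-th power of the edge set. The gap becomes $N^{t-O(1)}$ with only $N^{t+O(1)}$ agents.

### Construction

Choose $t$ with $(t+2)(1-\xi)<t-2$. Let $G=(V,E)$ have $N$ vertices and at least one edge. Put $R=N^t$.

There is one agent called the *star*. Each edge $uv$ has $2R$ *gadgets*. Each gadget has its own four agents $w_u,w_v,p_u,p_v$ and five tasks $a_u,a_v,b,z_u,z_v$. We say that $w_x$ and $p_x$ *watch* the vertex $x$. Thus
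$$n=1+8R|E|\le5N^{t+2}.$$

Put $k=n^d$. For each tuple in $V^t$, create $k$ tasks called *jobs*. There are $M=kR$ jobs. A job *mentions* the vertices in its tuple.

Let $m$ be the total number of tasks and put $\rho=1/(mM^2)$. The parameters, for each gadget and $x\in\{u,v\}$, are as follows.

| Agent | Task | $q$ | $c$ |
|---|---|---|---|
| star | any job | $1$ | $1/2$ |
| $w_x$, $p_x$ | any job mentioning $x$ | $\rho$ | $0$ |
| $p_x$ | $a_x$, $b$ | $\rho M$ | $0$ |
| $p_x$ | $z_x$ | $\rho$ | $0$ |
| $w_x$ | $a_x$ | $\rho M^2$ | $\rho M(M-1)$ |

All other pairs have $(q,c)=(0,1)$. The construction has polynomial size. Every $q$ of a gadget agent is at most $1/m$, so these agents together earn the principal at most $1$. Note that $w_x$ values $a_x$ at $\rho M$ when its share is $1$, and at zero when its share is $1-1/M$.

Set $Z=kN^{t-1}/2$.

### Yes case

Let $I$ be independent with $|I|\ge N^{1-1/t}$. Give the star all jobs with tuples in $I^t$, at share $1/2$. This earns at least $Z$.

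In each gadget, name the endpoints so that $v\notin I$. Assign:

- $a_u$ to $w_u$ at share $1$;
- $b$ to $p_u$ at share $1$;
- $a_v$ at share $1-1/M$, and $z_v$ at share $1$, to $p_v$.

Each of these three agents has utility $\rho M$. Each values the star's bundle at no more than $\rho M/2$, and every other bundle at no more than $\rho M$.

Agent $w_v$ values every bundle at zero, because no assigned job mentions $v$ and $a_v$ is at her break-even share. The star also values every bundle at zero. So this partial contract is EF, and Lemma 7 completes it.

### No case

Consider any $(\lambda,k)$-EF contract. In each gadget, at least one of the four agents holds none of the three tasks $a_u,a_v,b$. Call such an agent *unpaid*. Call a vertex *blocked* if at least $R$ unpaid agents watch it.

Each edge has $2R$ gadgets, so it has a blocked endpoint. The unblocked vertices are therefore independent. Hence at most $k(N^{1/t})^t=kN$ jobs mention only unblocked vertices.

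Let $x$ be blocked, and suppose the star holds $h_x$ jobs mentioning $x$. Some unpaid watcher of $x$ holds at most $M/R=k$ jobs. Her utility is at most $\rho(k+1)$, where the extra $\rho$ accounts for $z_x$. The star's jobs have shares at least $1/2$, so fairness requires
$$\lambda(h_x-k)\rho/2\le\rho(k+1).$$
Thus $h_x\le5k/\lambda$.

Summing over vertices, the star holds at most $6kN/\lambda$ jobs. Each earns at most $1/2$, so the total revenue is at most
$$\frac{3kN}\lambda+1\le\frac{4kN}\lambda=\frac Z\lambda\cdot\frac8{N^{t-2}}.$$
For large $N$, the choice of $t$ gives $N^{t-2}/8>(5N^{t+2})^{1-\xi}\ge n^{1-\xi}$. ∎

The no-case bound also bounds welfare, and welfare is always at least revenue. So Theorem 2 and the guarantees of Theorem 1 hold for the welfare objective as well.

## 5. Indivisible goods: proof of Theorem 3

Start from the same graph problem. Let $H=1$ for the unnormalized claim and $H=N^t$ for the normalized claim. Put $R=HN^t$.

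There are $H$ stars. Each star has her own $N^t$ goods, again called jobs, one for each tuple in $V^t$. She values each of her own jobs at $1$.

Each edge $uv$ has $2R$ gadgets, each consisting of two watchers $w_u,w_v$ and one good called its *prize*. Watcher $w_x$ values her gadget's prize at $\rho N^t$. She values at $\rho$ every job, of any star, that mentions $x$. All other values are zero. Choose $\rho>0$ so that the watchers' values for all these goods sum to $1$.

In the normalized case, add one extra good. Each watcher values it so that her total value is $N^t$, the same as a star's.

The number of agents is $n=H+4R|E|\le3HN^{t+2}$.

**Yes case.** Give each star her jobs with tuples in $I^t$. In each gadget, name the endpoints so that $v\notin I$, and give the prize to $w_u$. Nobody envies a star, and all other bundles have at most one good. So this partial allocation is EF1. Envy-cycle elimination [LMMS04] extends it to a complete EF1 allocation without lowering any utility. The welfare is at least $HN^{t-1}$.

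**No case.** Take any EF1 allocation. Call a watcher unpaid if she holds neither her prize nor the extra good. Each edge has at least $2R-1$ unpaid watchers, so one endpoint has at least $R$ of them and is blocked. As before, each star has at most $N$ jobs that mention only unblocked vertices.

There are $R$ jobs in total. So each blocked vertex $x$ has an unpaid watcher with utility at most $\rho$. By EF1, each star holds at most two jobs mentioning $x$. Hence each star has utility at most $3N$. The watchers together have utility at most $1+H$, so the welfare is at most $4NH$.

The gap is $N^{t-2}/4$. We have $n\le3N^{t+2}$ in the unnormalized case and $n\le3N^{2t+2}$ in the normalized case. Taking $t$ large proves both claims. ∎

## 6. Maximin shares: proof of Theorem 4

We return the best of three partial contracts, with revenues $R_0,R_1,R_2$. We use the fact that a maximin share is at most $1/n$ of the agent's value for all assigned tasks.

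**Contract 0.** Give the $n-1$ heaviest tasks (or all tasks, if there are fewer) to their owners at break-even shares. Fewer than $n$ tasks are assigned, so every maximin share is zero. Any set of at most $2(n-1)$ tasks has weight at most $2R_0$.

**Contract 1.** For every block of every owner, auction the block to the other agents with $\eta=\delta$ and reserve $0$. Use the owner's break-even shares as caps, and give her one unsold task.

In each block, every agent values each assigned task at no more than $1+\delta$ times her own gain. A block has $n$ tasks, so the result is $(1-\delta)$-MMS. The leads weigh at most $2R_0$, so (B) gives $R_1+2R_0\ge\mathrm{OPT}/n$. Therefore
$$\max\{R_0,R_1\}\ge\mathrm{OPT}/(3n).$$
This proves the guarantee when $\delta<2/n$.

**Contract 2.** Suppose $\delta\ge2/n$. Put $s=\lfloor\delta n/2\rfloor\ge\delta n/4$ and $L=n+s$. Sort all tasks as $g_1,g_2,\dots$ by nonincreasing weight, and cut the list into full groups of $L$.

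Auction each group to all $n$ agents, with $\eta=\delta/2$ and reserve $0$. Cap each task at its owner's break-even share. Give the unsold tasks, of which each group has at least $s$, to their owners.

By Lemma 8(b), agent $i$ values all assigned tasks together at no more than
$$L(1+\delta/2)\,U_i(S_i)\le n(1+\delta/2)^2\,U_i(S_i)\le \frac{n\,U_i(S_i)}{1-\delta}.$$
So the result is $(1-\delta)$-MMS. Its revenue satisfies
$$R_2\ge s\sum_{b\ge1:\,bL\le m}W_{g_{bL}}\ge\frac sL\sum_{j\ge L}W_{g_j}\ge\frac\delta6\sum_{j\ge L}W_{g_j}.$$
The first $L-1\le2(n-1)$ tasks weigh at most $2R_0$. Hence $\mathrm{OPT}\le2R_0+6R_2/\delta$, and $\max\{R_0,R_2\}\ge\delta\,\mathrm{OPT}/8$.

**Tightness.** Use instance (2) with $\gamma=1/2$ and $m=n^2$. In units of $\gamma/n$, agents $2,\dots,n$ value task $g$ at $\alpha_g\le1$. Let $T=\sum_g\alpha_g\le m$. A greedy partition shows that their maximin share is at least $T/n-1$. If agent 1 holds $h$ tasks, then
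$$h/2\le T-(n-1)(1-\delta)(T/n-1)\le m(\delta+2/n).$$
The revenue is at most $\gamma h+\gamma m/n\le(2\delta+5/n)\mathrm{OPT}$. ∎

## 7. Additive envy: proof of Theorem 5

The lower bounds $1/(4\varepsilon)$ and $\Omega(\min\{n,\sqrt{m/\varepsilon}\})$ are proved in [CCL25]. Taking $m$ large gives $\Omega(n+1/\varepsilon)$.

For the upper bound, put $\kappa=\min\{\varepsilon,1/n\}$. We construct an $\varepsilon$-EF partial contract with revenue $\Omega(\kappa\,\mathrm{OPT})$. Bounds on additive envy add over disjoint sets of tasks, so we treat weight classes separately.

Apply Theorem 1 to the tasks with $W_g\le\varepsilon/2$. Nobody values a task above its weight, so this creates envy at most $\varepsilon/2$. It earns at least $1/n$ of their weight.

Divide the other tasks into classes $\ell=1,2,\dots$, where class $\ell$ has weights in $(w,2w]$ with $w=2^{-\ell}$. A nonempty class has $w>\varepsilon/4$. It suffices to earn an $\Omega(\kappa)$ fraction of the weight of class $\ell$ with envy at most $\varepsilon/(16\ell^2)$. Fix a nonempty class and put
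$$e=\frac{\varepsilon}{16\ell^4}<\frac w4.$$

### A common utility level

Let $F_g(\alpha)=\max_iu_{ig}(\alpha)$. This function is convex and piecewise linear, with slopes in $[0,1]$, $F_g(0)=0$, and $F_g(1)>w$. For $\theta\in[w/4,w/2]$, let $\beta_g(\theta)$ be the unique share at which $F_g=\theta$. The slope bound gives $1-\beta_g(\theta)\ge w/2$.

Say that agent $i$ *tops* $g$ if $u_{ig}(\beta_g)=\theta$. For all but finitely many $\theta$, every $F_g$ is differentiable at $\beta_g$. For such $\theta$, every agent who tops $g$ earns the principal the same amount at share $\beta_g$, namely $r_g(\theta)=(1-\beta_g)F_g'(\beta_g)$.

The derivative of $-\ln(1-\beta_g(\theta))$ is $1/r_g(\theta)$. Therefore
$$\int_{w/4}^{w/2}\frac{d\theta}{r_g(\theta)}\le\ln\frac2w<2\ell.$$
So for some non-exceptional $\theta$, the average of $1/r_g$ over the class is at most $8\ell/w$. Fix this $\theta$. By Markov's inequality, at least half of the tasks have $r_g\ge w/(16\ell)$. Keep only these, and let $\mu$ be their number. The class weighs at most $4\mu w$, so we need revenue $\Omega(\kappa\mu w)$.

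A *round* is an exact auction of the remaining tasks to all agents, with caps $\beta_g$ and a reserve below $\theta$. The sold tasks are assigned and removed. A round adds at most its reserve to any envy. It also has the following property.

> **(R)** An agent who tops a task left unsold in a round earns the principal at least $w/(16\ell)$ in that round.

Indeed, she has $y_i\ge\theta$, which exceeds the reserve. So she buys a task $h$ with utility at least $\theta$. This forces $\alpha_h=\beta_h$, and she tops $h$.

### Case 1: $\mu\ge4n\ell$

While at least $2n\ell$ tasks remain, take one of two steps.

- If some agent tops $n$ remaining tasks, run an exact auction of those $n$ tasks among the other agents, with reserve $0$ and her break-even shares as caps. Assign the sold tasks, give her one unsold task, and discard the rest. Her task earns at least $\theta\ge w/4$.
- Otherwise, run a round with reserve $0$. At least $n\ell$ tasks stay unsold, and each agent tops fewer than $n$ of them. So (R) applies to at least $\ell$ agents, and the round earns at least $w/16$.

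Neither step creates envy, and each removes at most $n$ tasks. There are at least $\mu/(2n)$ steps, so the revenue is at least $\mu w/(32n)$.

### Case 2: $\mu<4n\ell$

Run $\ell^2$ rounds with reserve $e$. The envy is at most $\ell^2e=\varepsilon/(16\ell^2)$. If some task is never sold, then (R) gives revenue at least $\ell w/16\ge\mu w/(64n)$, and we are done.

Otherwise, some round sells at least $\mu/\ell^2$ tasks. Each matched pair $(i,g)$ of that round has $q_{ig}-c_{ig}\ge e$. Call the pair *steep* if $q_{ig}\ge e/\sqrt w$.

A steep pair earns at least $q_{ig}w/2\ge e\sqrt w/2$. So if at least half of the pairs are steep, the revenue is at least $\mu e\sqrt w/(4\ell^2)$.

If not, there are at least $\mu/(2\ell^2)$ disjoint non-steep pairs. Each has $u_{ig}(\beta)\ge e/2$ at the share $\beta=1-\sqrt w/2$. Undo the rounds, and run one exact auction of all $\mu$ tasks to all agents, with common cap $\beta$ and reserve $e/3$. The envy is at most $e/3$.

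By Lemma 8(a), each non-steep pair has its agent matched or its task sold. Hence there are at least $\mu/(4\ell^2)$ sales. Every buyer has $q\ge e/3$ on her task, so each sale earns at least $e\sqrt w/6$.

In both subcases the revenue is at least
$$\frac{\mu e\sqrt w}{24\ell^2}=\varepsilon\mu w\cdot\frac{2^{\ell/2}}{384\,\ell^6}=\Omega(\varepsilon\mu w),$$
because $\inf_{\ell\ge1}2^{\ell/2}/\ell^6>0$. ∎

## 8. Two agents: proof of Theorem 6

We reduce from Partition. The input is a list of positive integers $a_j$ with even sum $2T$, and the question is whether some subset sums to $T$.

Let $m$ be the number of integers plus two. Put
$$\eta=\frac1{2T+2},\qquad \delta=\min\{\eta,\,2^{-m^d}/7\},\qquad s=\delta\eta.$$
The pairs $(q,c)$ are as follows. They lie in $[0,1]^2$ and have polynomial bit length.

| Task | Agent 1 | Agent 2 |
|---|---|---|
| main | $(1,\ 1/2)$ | $(\delta,\ \delta(1/2-sT))$ |
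| $j$ | $(sa_j,\ 0)$ | $(\delta^2a_j,\ (1-\eta)\delta^2a_j)$ |
| bonus | $(\eta sT,\ 0)$ | $(0,\ 1)$ |

Agent 2 is willing on task $j$ only at shares of at least $1-\eta$. At share $1$ she values it at $\delta sa_j$.

Suppose a partition exists. Give one half to agent 2 at share $1$. Give agent 1 the other half at share $1-\eta$, the bonus at share $1$, and the main task at share $1/2$. Agent 1 values both bundles at $sT$, and agent 2 values both at $\delta sT$. The contract is EF and earns at least $1/2$.

Conversely, suppose an EF contract gives the main task to agent 1, at share $1/2+\Delta$ with $\Delta\ge0$. Let $x$ be the sum of the $a_j$ held by agent 2. Her envy constraint gives $\delta sx\ge\delta(sT+\Delta)$. So $x\ge T$ and $\Delta\le s(x-T)$. Agent 1's constraint gives
$$(1-\eta)sx\le\Delta+s(2T-x)+\eta sT\le(1+\eta)sT.$$
If $x\ge T+1$, this implies $\eta(2T+1)\ge1$, which is false. Hence $x=T$, and a partition exists.

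So if there is no partition, the main task goes to agent 2. The revenue is then at most $\delta+3sT\le3\delta<2^{-m^d}/2$. An algorithm with the stated guarantee would therefore decide Partition. ∎
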